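\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{mainthm}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Random Road Colorings of Two-Pronged Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusev and Szyku\l a conjectured in \cite{gs15} that, outside one exceptional case, at most a proportion $1/k$ of the road colorings of a primitive digraph of out-degree $k$ fail to be synchronizing. We prove this when each vertex has at most two distinct successors and $k$ exceeds an absolute constant. The number of vertices and the edge multiplicities are arbitrary. For these digraphs the proportion is in fact either exactly $1/k$ or $O(1/k^2)$, and we identify those for which it is $1/k$.
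\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite digraph, with loops and parallel edges allowed, in which every vertex has out-degree $k$. A \emph{road coloring} of $G$ assigns the colors $1,\dots,k$ bijectively to the edges leaving each vertex, so that words in the colors act on the vertex set. The coloring is \emph{synchronizing} if some word sends all vertices to the same vertex. One calls $G$ \emph{primitive} if it is strongly connected and the lengths of its cycles have greatest common divisor one. Answering a question of Adler, Goodwyn, and Weiss \cite{agw77}, Trahtman \cite{t09} proved that every primitive digraph of constant out-degree has a synchronizing coloring.

Trahtman's theorem provides one synchronizing coloring among the $(k!)^n$ colorings of a digraph with $n$ vertices, and it is natural to ask how many there are. We write $\nu(G)$ for the proportion of the colorings of $G$ that are \emph{not} synchronizing. On the basis of computer experiments, Gusev and Szyku\l a \cite{gs15} proposed a sharp bound that does not depend on $n$:

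\begin{conj}\label{c:gs}
If $G$ is primitive, with $n$ vertices and out-degree $k$, then $\nu(G) \leq 1/k$, unless $k=2$ and $n=6$.
\end{conj}

Berlinkov \cite{b16} showed that a random automaton is synchronizing with high probability, but there the digraph is random too. For a fixed digraph, Gusev and Pribavkina \cite{gp16}, building on Friedman \cite{f90}, bound $\nu(G)$ in terms of the partitions of the stationary distribution into parts of equal mass. They obtain $\nu(G) \leq j/k$ when there are $j$ such partitions, no two with the same number of parts. In general the number of these partitions can grow exponentially with $n$, or faster.

Here we prove the conjectured bound, uniformly in $n$, for a class of digraphs defined by a local condition. Call $G$ \emph{two-pronged} if each vertex has at most two distinct successors. The $k$ edges leaving a vertex may be divided between its successors in any way, and differently at different vertices. These are the digraphs of the Markov chains with at most two moves from each state and with transition probabilities in $\frac1k\ZZ$. Nothing is assumed about the stationary distribution, the in-degrees, or the rate of mixing.

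\begin{mainthm}\textbf{\ref{t:main}} \emph{Let $C=3\cdot 10^{12}$, and let $G$ be a primitive two-pronged digraph of out-degree $k$. Then
\[
\nu(G)=\frac1k \qquad\text{or}\qquad \nu(G)\leq \frac{C}{k^2}.
\]
In particular, Conjecture \ref{c:gs} holds for every two-pronged digraph of out-degree $k \geq C$.}
\end{mainthm}

Both $1/k$ and $1/k^2$ occur; see Section \ref{S:Final}, where we also describe the digraphs attaining $1/k$.

The proof gives more when $G$ has no quotient with little branching. Call a partition of the vertices into at least two classes \emph{consistent} if any two vertices of a class have successors in exactly the same classes. Say that a vertex \emph{splits} if it has successors in two different classes. Let $s(G)$ be the least number of splitting vertices in a consistent partition.

\begin{mainthm}\textbf{\ref{t:decay}} \emph{Let $G$ be a primitive two-pronged digraph with at least two vertices and out-degree $k \geq 2^{20}$, and let $s=s(G)$. Then $\nu(G) \leq (2s^2+4s+7)\,2^{-s}$.}
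\end{mainthm}

The two theorems have the same source. We label each branching vertex by the set of colors leading to its less frequent successor. A coloring that is not synchronizing forces coincidences among the labels on some set of $r$ vertices. Prescribed coincidences are exponentially unlikely in $r$, but a direct union bound would cost $\binom nr$ for the set and about $r^{r}$ for the pattern. We reduce both costs to exponentials in $r$. The set is located by comparing a quotient automaton with one that has the least possible branching (Proposition \ref{p:count}). The pattern is recovered from two small pieces of data once part of each label has been revealed (Proposition \ref{p:lists}).

We use the minimal images and maximal synchronizable sets of Friedman \cite{f90} and Trahtman \cite{t09}, and the stability relation of Culik, Karhum\"aki, and Kari \cite{ckk02}. Revealing the labels in two rounds is the sprinkling device familiar from random graph theory. All the facts that we need are proved below.

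\subsection{Remarks and further questions}

Our results do not settle Conjecture \ref{c:gs} in full. They say nothing about digraphs in which a vertex has three successors, nor about small $k$. We have not tried to optimize $C$, but the union bounds used here would not reach $k=3$. Two questions stand out.
\begin{itemize}
\item Lemma \ref{l:saturation} gives a strongly connected automaton that depends on only part of the coloring and has rank at least that of the coloring. Is there a substitute for it when vertices have more successors?
\item Is $\nu(G)$ bounded away from $1$ on primitive two-pronged digraphs of out-degree $3$?
\end{itemize}

\section{Preliminary definitions and notation}\label{S:Prelims}

\subsection{Cliques, blocks, and stability}

\begin{df}[Automata]
An \emph{automaton} $\cA$ is a finite set $V$ together with a set of maps $V \to V$, called \emph{letters}. Words in the letters act on the right, and $Bg^{-1}$ denotes the preimage of $B \subset V$ under the word $g$. All our automata are \emph{strongly connected}: any point can be sent to any other by a word. A \emph{congruence} is an equivalence relation $\theta$ on $V$ preserved by each letter, and $\cA/\theta$ denotes the quotient automaton.
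\end{df}

\begin{df}[Cliques and blocks]
The \emph{rank} of $\cA$ is the least value of $|Vh|$ over all words $h$, and a word attaining it is \emph{minimal}. Thus $\cA$ is synchronizing exactly when it has rank one. A \emph{clique} is the image of a minimal word, and a \emph{block} is a nonempty fiber of a minimal word.
\end{df}

\begin{df}[Stability]
A pair $p,q \in V$ is \emph{stable} if $ph=qh$ for every minimal word $h$. We call $\cA$ \emph{reduced} if no pair of distinct points is stable. A reduced automaton with more than one point has rank at least two.
\end{df}

The following facts are standard; compare \cite{ckk02, f90, t09}.

\begin{lem}\label{l:basic}
Let $\cA$ be a strongly connected automaton of rank $d$.
\begin{enumerate}
\item If $h$ is minimal and $g$ is any word, then $gh$ and $hg$ are minimal. Every word is injective on every clique.
\item Images of cliques under words are cliques, and preimages of blocks are blocks. Every point lies in a clique.
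\item Every clique meets every block in exactly one point.
\item A minimal word of $\cA$ is minimal in every quotient of $\cA$.
\item Stability is a congruence, and the quotient by it is reduced and has rank $d$.
\item If a congruence has a class consisting of one point, then all its pairs are stable.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $Vgh$ and $Vhg$ have at most $d$ points, hence exactly $d$. This proves (1) and shows that $Vgh=Vh$. Item (2) follows, its last assertion by strong connectivity. A minimal word $h$ maps each clique bijectively onto $Vh$, which is (3).

For (4), let $h$ be minimal and let $g$ be any word. Since $Vhgh=Vh$, the words $h$ and $hgh$ have the same image in the quotient, and this image is no larger than that of $g$.

Stability is a congruence by (1). If $h$ is minimal, then it is injective on $Vh$, so no two distinct points of $Vh$ form a stable pair. By (4), the quotient therefore has rank $d$. If the classes of $p$ and $q$ form a stable pair of the quotient, then $ph,qh$ is a stable pair in $Vh$, so $ph=qh$. As $h$ was an arbitrary minimal word, the two classes coincide. This proves (5).

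For (6), let $p,q$ be equivalent and let $h$ be minimal. Choose $g$ sending $ph$ to the one-point class. Then $phg=qhg$, and $ph=qh$ by (1).
\end{proof}

\subsection{Forks and labels}

From now on $G$ is a primitive two-pronged digraph with vertex set $V$ and out-degree $k$. Until the proof of Theorem \ref{t:main} we assume that $k \geq 6$.

\begin{df}[Forks and orientations]
A \emph{fork} is a vertex with two distinct successors, and $\Sigma$ denotes the set of forks. An \emph{orientation} names the successors of each fork $u$ as $u\alpha$ and $u\beta$, in such a way that the number $m_u$ of edges from $u$ to $u\beta$ is at most $k/2$. There is a choice only at the \emph{balanced} forks, those with $m_u=k/2$. If $u$ is not a fork, then $u\alpha$ and $u\beta$ both denote its successor.
\end{df}

A coloring determines an orientation by the rule that, at a balanced fork $u$, the edge of color $1$ goes to $u\alpha$. We fix an orientation and consider only the colorings that determine it. The symbol $\Pr$ refers to the uniform distribution on these colorings. Thus $\nu(G)$ is the average, over orientations, of $\Pr(\text{not synchronizing})$.

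\begin{df}[The labeling of a coloring]\label{d:labels}
Given a coloring and a fork $u$, let $M_u$ be the set of colors of the edges from $u$ to $u\beta$. The labels $M_u$ are independent, and $M_u$ is uniform on a set $\Omega_u$. This set consists of all $m_u$-element sets of colors if $m_u<k/2$, and of those not containing $1$ if $m_u=k/2$. We record three properties.
\begin{enumerate}
\item Any two of the sets $\Omega_u$ are equal or disjoint.
\item $|\Omega_u|=k$ if $m_u=1$, and $|\Omega_u| \geq \binom{k-1}{2} \geq k$ otherwise.
\item For any two forks $u$ and $v$, some color lies in neither $M_u$ nor $M_v$.
\end{enumerate}
\end{df}

\begin{df}[The automaton of a labeling]
For $F \subset \Sigma$, let $c_F \colon V \to V$ agree with $\beta$ on $F$ and with $\alpha$ off $F$. For any function $\ell$ on $\Sigma$, let $\cA(\ell)$ be the automaton whose letters are the maps $c_F$, where $F$ runs over all unions of level sets of $\ell$. Its letters include $\alpha=c_\emptyset$ and $\beta=c_\Sigma$. The automaton $\cR$ with just these two letters is the \emph{reference automaton}. It is strongly connected and depends only on the orientation.
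\end{df}

The color $i$ acts as $c_{F_i}$, where $F_i=\{u \in \Sigma : i \in M_u\}$. Hence every color is a letter of $\cA(M)$.

For a real function $\psi$ on $V$ we put
\[
\partial\psi(u)=\psi(u\beta)-\psi(u\alpha).
\]
This function vanishes off $\Sigma$. We write $\one_B$ for the indicator function of a set $B$, and $\one_u$ for that of a point $u$.

Since $G$ is primitive, there is an integer $m$ such that
\begin{equation}\label{e:primitive}
\text{any vertex can be sent to any other by a word of length $m$ in $\alpha,\beta$.}
\end{equation}

\begin{lem}\label{l:cut}
If $\emptyset \neq B \subsetneq V$, then $\partial\one_{Bg^{-1}} \neq 0$ for some word $g$ in $\alpha,\beta$.
\end{lem}

\begin{proof}
Otherwise, changing one letter of a word $h$ in $\alpha,\beta$ never affects whether $ph \in B$. For fixed $p$, this then depends only on the length of $h$, contrary to (\ref{e:primitive}).
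\end{proof}

\subsection{Coincidences among random labels}

\begin{df}[List systems]
A \emph{list system of width $w$} on $S \subset \Sigma$ assigns to each $u \in S$ a set $L(u) \subset S \setminus \{u\}$ with at most $w$ elements. A labeling \emph{satisfies} the system if each $u \in S$ has the same label as some element of $L(u)$.
\end{df}

\begin{lem}\label{l:prob}
Suppose that the labels are independent and that each takes any given value with probability at most $p$. Then a given list system of width $w$ on $r$ forks is satisfied with probability at most $w^r p^{\lceil r/2 \rceil}$.
\end{lem}

\begin{proof}
There are at most $w^r$ ways to join each $u$ to an element of $L(u)$. Each gives a graph without isolated vertices, hence with at most $\lfloor r/2 \rfloor$ components. The labels are constant on the components with probability at most $p^{r-\lfloor r/2 \rfloor}$.
\end{proof}

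\section{Obstructions}\label{S:Obstructions}

In this section we show that a failure of synchronization is visible in a quotient of the reference automaton, and we count the sets of forks on which it can be seen. The first step is to replace a coloring by the larger automaton $\cA(M)$.

\begin{lem}\label{l:saturation}
A coloring has the same rank as $\cA(M)$.
\end{lem}

\begin{proof}
Let $d$ be the rank of the coloring. The rank of $\cA(M)$ is at most $d$, since the colors are among its letters. Call $U \subset V$ \emph{rigid} if $|U|=d$ and every word in the colors is injective on $U$. The cliques of the coloring are rigid, so it suffices to show that each letter of $\cA(M)$ sends rigid sets to rigid sets.

Let $U$ be rigid and let $h$ be a minimal word of the coloring. By Definition \ref{d:labels}(3), on any two points of $U$ the map $\alpha$ agrees with some color. So $\alpha h$ is injective on $U$, and is a bijection $U \to Vh$. Define $\tau \colon U \to U$ by
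\[
(u\tau)\alpha h=u\beta h,
\]
and let $D \subset U \cap \Sigma$ be the set of points that $\tau$ moves. For $F \subset \Sigma$, let $\tau_F \colon U \to U$ agree with $\tau$ on $U\cap F$ and with the identity elsewhere. Then $uc_Fh=(u\tau_F)\alpha h$ for $u \in U$. Hence $c_Fh$ is injective on $U$ if and only if $\tau_F$ is a permutation.

In particular $\tau_{F_i}$ is a permutation for each color $i$. A permutation preserves the set of points it moves, so $\tau$ permutes $D \cap F_i$. These sets cover $D$. Thus $D$ is a union of cycles of $\tau$, and each cycle is either contained in $F_i$ or disjoint from it. In other words, $M$ is constant on each cycle.

It follows that $\tau_F$ is a permutation whenever $F$ is a union of level sets of $M$. For such $F$, the map $c_Fh$ is injective on $U$. This holds for every minimal word $h$ of the coloring, and every word in the colors is a prefix of a minimal one. So $Uc_F$ is rigid.
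\end{proof}

\begin{lem}\label{l:pairing}
Let $U$ be a clique and $B$ a block of $\cA(M)$. Then the pointwise product $\one_U \cdot \partial\one_B$ either vanishes or equals $\one_u-\one_v$, where $u$ and $v$ are distinct forks with $M_u=M_v$.
\end{lem}

\begin{proof}
By Lemma \ref{l:basic}, exactly one $u \in U$ has $u\beta \in B$, and exactly one $v \in U$ has $v\alpha \in B$. The product is $\one_u-\one_v$. If $u \neq v$, then both are forks. Suppose that $M_u \neq M_v$, and let $F$ be the level set of $M$ containing $u$. Then the block $Bc_F^{-1}$ contains both $u$ and $v$, contrary to Lemma \ref{l:basic}(3).
\end{proof}

\begin{df}[Obstructions and their supports]
An \emph{obstruction} is a congruence $\theta$ of $\cR$ such that $\cR/\theta$ is reduced and has more than one point. Its \emph{support} is
\[
S(\theta)=\{u \in \Sigma : u\alpha \text{ and } u\beta \text{ are not $\theta$-equivalent}\}.
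\]
\end{df}

The classes of an obstruction form a consistent partition, with $S(\theta)$ as its set of splitting vertices. Hence $|S(\theta)| \geq s(G)$.

The next proof uses Trahtman's observation \cite{t09} that two cliques differing in one point yield a stable pair. MacDonald \cite{m23} applies it in the same way to graphs with a single branching vertex.

\begin{lem}\label{l:twoclasses}
The support of an obstruction $\theta$ is a union of at least two $\theta$-classes.
\end{lem}

\begin{proof}
The support is a union of classes because $\theta$ is a congruence. It is nonempty by Lemma \ref{l:cut}, applied to any class. Suppose that it is a single class $x$, and let $U$ be a clique of $\cR/\theta$ containing $x$. The letters $\alpha$ and $\beta$ agree on $U \setminus \{x\}$. A minimal word of $\cR/\theta$ maps both $U\alpha$ and $U\beta$ bijectively onto its image, and so identifies $x\alpha$ with $x\beta$. These distinct points then form a stable pair, although $\cR/\theta$ is reduced.
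\end{proof}

\begin{lem}\label{l:existence}
Suppose that the coloring is not synchronizing, and let $B_0$ be a block of $\cA(M)$. Then there is an obstruction $\theta$ such that:
\begin{enumerate}
\item each $u \in S(\theta)$ satisfies $\partial\one_{B_0g^{-1}}(u) \neq 0$ for some word $g$ in $\alpha,\beta$;
\item each $u \in S(\theta)$ satisfies $M_u=M_v$ for some $v \in S(\theta) \setminus \{u\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By passing to a power, choose a minimal word $e$ of $\cR$ that acts as an idempotent. Then $B=B_0e^{-1}$ is a block of $\cA(M)$ with $Be^{-1}=B$. By Lemma \ref{l:saturation}, $B \neq V$. Declare $p$ and $q$ to be $\theta$-equivalent if, for every word $g$ in $\alpha,\beta$, the points $pg$ and $qg$ both lie in $B$ or both lie outside $B$. This is a congruence of $\cR$ with more than one class.

Suppose that the classes of $p$ and $q$ form a stable pair of $\cR/\theta$. For each $g$, the word $ge$ is minimal in $\cR/\theta$ by Lemma \ref{l:basic}(4), so $pge$ and $qge$ are $\theta$-equivalent. Since $Be^{-1}=B$, we get $pg \in B$ if and only if $qg \in B$. Thus $p$ and $q$ are $\theta$-equivalent, and $\theta$ is an obstruction.

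By definition, $u \in S(\theta)$ if and only if $\partial\one_{Bg^{-1}}(u) \neq 0$ for some $g$. This gives (1). For (2), apply Lemma \ref{l:pairing} to the block $Bg^{-1}$ and a clique of $\cA(M)$ containing $u$.
\end{proof}

The following proposition removes the number of vertices from all our estimates.

\begin{prop}\label{p:count}
For each $r$, at most $4^r$ sets of size $r$ are supports of obstructions.
\end{prop}

\begin{proof}
We may assume that there is such a set. Fix an obstruction $\theta_0$ whose support $S_0$ is as small as possible, so that $|S_0| \leq r$. Fix $x_0 \in S_0$. Given an obstruction $\theta$, let $X$ be the set of points that are equivalent to $x_0$ under both $\theta$ and $\theta_0$. By Lemma \ref{l:twoclasses}, $X \subset S_0$.

We claim that a fork $u \notin S_0$ lies in $S(\theta)$ if and only if, for some word $g$ in $\alpha,\beta$, exactly one of $u\alpha g$ and $u\beta g$ lies in $X$.

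If $u \notin S(\theta)$, then $u\alpha g$ and $u\beta g$ are always equivalent under both congruences, so there is no such $g$. Suppose that $u \in S(\theta)$. As $\cR/\theta$ is reduced, some minimal word $h$ of $\cR/\theta$ sends the classes of $u\alpha$ and $u\beta$ to distinct points of a clique. No further word identifies these two classes. By strong connectivity of $\cR$, we can extend $h$ to a word $g$ with $u\alpha g=x_0$. Then $u\beta g$ is not $\theta$-equivalent to $x_0$, so it lies outside $X$. This proves the claim.

Hence $S(\theta)$ is determined by the two subsets $X$ and $S(\theta) \cap S_0$ of $S_0$.
\end{proof}

When a support is as small as Lemma \ref{l:twoclasses} allows, it decides synchronization by itself.

\begin{prop}\label{p:two}
Suppose that an obstruction $\theta$ has support $\{u,v\}$. Then a coloring fails to be synchronizing if and only if $M_u=M_v$. If moreover $m_u=m_v=1$, then $\nu(G)=1/k$.
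\end{prop}

\begin{proof}
By Lemma \ref{l:twoclasses}, $\{u\}$ and $\{v\}$ are $\theta$-classes. All successors of the points of any other class lie in a single class. So every map $c_F$ preserves $\theta$, and the map it induces on the classes depends only on $F \cap \{u,v\}$.

If $M_u=M_v$, then each color acts on the classes as $\alpha$ or as $\beta$. Since $\cR/\theta$ is not synchronizing, neither is the coloring.

Conversely, suppose that the coloring is not synchronizing. By Lemmas \ref{l:saturation} and \ref{l:cut}, $\cA(M)$ has a block $B$ with $\partial\one_B \neq 0$. By Lemma \ref{l:basic}(6), $B$ is a union of $\theta$-classes, so $\partial\one_B$ vanishes off $\{u,v\}$. Lemma \ref{l:pairing}, applied to a clique on which $\partial\one_B$ does not vanish, gives $M_u=M_v$.

If $m_u=m_v=1$, then this event has probability $1/k$. In this case neither $u$ nor $v$ is balanced, so a change of orientation does not alter the action of $\alpha$ and $\beta$ on the classes. Thus $\theta$ is an obstruction with support $\{u,v\}$ for every orientation, and $\nu(G)=1/k$.
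\end{proof}

\section{The Proof}\label{S:Proofs}

Lemma \ref{l:existence} and Proposition \ref{p:count} are enough to handle supports that are small compared with $k$. For large supports we must also know, up to boundedly many choices, which fork shares its label with which. To find this out we first reveal a coarse version $\ell$ of the labeling $M$, and then use the automaton $\cA(\ell)$ to transport cliques and blocks.

We begin by showing that $\cA(\ell)$ usually has no quotient in which information about a block could be lost.

\begin{df}[Tame labelings]
A labeling $\ell$ is \emph{tame} if every congruence of $\cA(\ell)$ whose quotient is not synchronizing consists of stable pairs of $\cA(\ell)$.
\end{df}

\begin{lem}\label{l:tame}
Suppose that the labels $\ell_u$ are independent and that each takes any given value with probability at most $p \leq 1$. Suppose that every obstruction has support of size at least $s$. Then the probability that $\ell$ is not tame is at most
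\[
\sum_{r \geq \max(4,s)} r^2\,(4\sqrt p\,)^r.
\]
\end{lem}

\begin{proof}
For all vertices $x$ and $u$, fix in advance a word $g_{x,u}$ in $\alpha,\beta$ sending $x$ to $u$.

Suppose that $\theta$ is a congruence of $\cA(\ell)$ which has a nonsynchronizing quotient and contains a pair that is not stable. Then $\cR/\theta$ is not synchronizing either. Let $\theta^*$ be the pullback to $V$ of the stability relation of $\cR/\theta$. By Lemma \ref{l:basic}(5), $\theta^*$ is an obstruction, and it contains $\theta$. Let $S=S(\theta^*)$, which is a union of $\theta$-classes.

Applying a suitable minimal word to the pair that is not stable, we obtain distinct $\theta$-equivalent points $x,y$ in a clique of $\cA(\ell)$. After applying a further word we may assume that $x \in S$, and hence that $y \in S$. For $u \in S$ put $u'=yg_{x,u}$. Then $u'$ is $\theta$-equivalent to $u$, so it lies in $S$. It differs from $u$ because words are injective on cliques.

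We claim that $\ell_u=\ell_{u'}$. If not, let $F$ be the level set of $\ell$ containing $u$. Then $uc_F=u\beta$ is $\theta$-equivalent to $u'c_F=u'\alpha$, and so to $u\alpha$. This contradicts $u \in S$.

Each $\theta^*$-class in $S$ has at least two points, so $|S| \geq 4$ by Lemma \ref{l:twoclasses}. We have shown that $\ell$ satisfies the list system $L(u)=\{u'\}$ on $S$, which depends only on $(S,x,y)$. By Proposition \ref{p:count}, there are at most $r^24^r$ such triples with $|S|=r$. Now apply Lemma \ref{l:prob}.
\end{proof}

\begin{df}[Active forks and refinements]
A fork $u$ is \emph{active} for $\ell$ if the pair $u\alpha,u\beta$ is not stable in $\cA(\ell)$. We write $N(\ell)$ for the set of active forks. We say that $M$ \emph{refines} $\ell$ if $M_u=M_v$ implies $\ell_u=\ell_v$. In that case every letter of $\cA(\ell)$ is a letter of $\cA(M)$.
\end{df}

\begin{prop}\label{p:lists}
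Let $\ell$ be tame and let $N=N(\ell)$. There is a family $\mathcal L$ of at most $6^{|N|}$ list systems of width $7$ on $N$, depending only on $\ell$, with the following properties. If a coloring is not synchronizing and its labeling $M$ refines $\ell$, then:
\begin{description}
\item[A] $M$ satisfies some system in $\mathcal L$;
\item[B] there is an obstruction $\theta$ with $S(\theta) \subset N$ such that no label $M_u$ occurs exactly once on $S(\theta)$.
\end{description}
\end{prop}

\begin{proof}
Put $\cC=\cA(\ell)$. Given a coloring as in the statement, put $\cE=\cA(M)$. By Lemma \ref{l:saturation}, $\cE$ has rank at least two.

Call a block of $\cE$ \emph{coarse} if it is a union of stability classes of $\cC$. The preimage of any block of $\cE$ under a minimal word of $\cC$ is coarse, and so is the preimage of a coarse block under any word of $\cC$. If $B$ is coarse, then $\partial\one_B$ vanishes off $N$. Applying Lemma \ref{l:existence} to a coarse block proves \textbf{B}.

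To prove \textbf{A}, we extract from $\cE$ a function $\varphi \colon V \to \{-1,0,1\}$ vanishing off $N$, and a set $J \subset N$. We then build a list system from $\ell$, $\varphi$, and $J$ alone. Whenever the construction calls for a word of $\cC$ or a vertex, we take the first suitable one in an order fixed in advance. There are at most $6^{|N|}$ pairs $(\varphi,J)$, and $\mathcal L$ will be the family of systems that arise.

\medskip
\noindent\emph{Step 1: Blocks.} By Lemma \ref{l:cut}, there is a coarse block $B$ such that
\[
\varphi=\partial\one_B=\one_{B\beta^{-1}}-\one_{B\alpha^{-1}}
\]
is not zero. For a minimal word $g$ of $\cC$, define $\psi_g(p)=\varphi(pg)$. This is the difference of the indicator functions of two coarse blocks. Hence $\partial\psi_g$ vanishes off $N$, and $\psi_g$ sums to zero over each clique of $\cE$.

Declare $p$ and $q$ equivalent if $\psi_g(p)=\psi_g(q)$ for all minimal words $g$ of $\cC$. By Lemma \ref{l:basic}(1), this is a congruence of $\cC$. We claim that its quotient is not synchronizing. Suppose that a word $h$ of $\cC$ sends $V$ into one class. By strong connectivity there is a minimal word $g$ of $\cC$ such that $\varphi$ is nonzero at some point of $Vhg$. Then $\psi_{hg}$ is a nonzero constant, although it sums to zero over a clique of $\cE$. This proves the claim.

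Since $\ell$ is tame, equivalent points form stable pairs of $\cC$. So for each $u \in N$ there is a minimal word $g$ of $\cC$ with $\partial\psi_g(u) \neq 0$. Let $\psi^u$ be this function $\psi_g$. It is determined by $\ell$, $\varphi$, and $u$.

\medskip
\noindent\emph{Step 2: Cliques.} We construct a nonzero function $y$, vanishing off some clique of $\cC$, which is either the indicator function of a clique of $\cE$ or a difference of two such functions.

Suppose first that $U\alpha g \neq U\beta g$ for some clique $U$ of $\cE$ and some minimal word $g$ of $\cC$. Put $J=U \cap N$. For every minimal word $g$ of $\cC$ we have
\begin{equation}\label{e:clique}
\one_{U\beta g}-\one_{U\alpha g}=\sum_{x \in J}\bigl(\one_{x\beta g}-\one_{x\alpha g}\bigr),
\end{equation}
because words of $\cE$ are injective on $U$ and $x\alpha g=x\beta g$ for $x \notin N$. In particular $J \neq \emptyset$. Choose $g$ making the right side of (\ref{e:clique}) nonzero, and let $y$ be that function. It vanishes off $Vg$ and is determined by $\ell$ and $J$.

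Suppose instead that $U\alpha g=U\beta g$ for all such $U$ and $g$. Let $U$ be a clique of $\cE$ and $e$ a minimal word of $\cC$. Changing one letter at a time, we find that $Uhe=U\alpha^me$ for every word $h$ of length $m$ in $\alpha,\beta$. For $m$ as in (\ref{e:primitive}), the sets $Uh$ cover $V$, so $U\alpha^me=Ve$. Thus $Ve$ is a clique of $\cE$. In this case put $J=\emptyset$ and $y=\one_{Ve}$.

In either case, for $u \in N$ choose a word $f$ of $\cC$ that sends a point where $y \neq 0$ to $u$. Let $y^u=\sum_p y(p)\one_{pf}$. Since $f$ is injective on cliques of $\cC$, we have $y^u(u) \neq 0$. Since it is injective on cliques of $\cE$, the function $y^u$ is again the indicator function of a clique of $\cE$ or a difference of two such functions. It is determined by $\ell$, $J$, and $u$.

\medskip
\noindent\emph{Step 3: Lists.} For $u \in N$ let $z^u=y^u \cdot \partial\psi^u$. This function vanishes off $N$, and $z^u(u) \neq 0$. By Lemma \ref{l:pairing}, it is a sum of at most four functions of the form $\one_a-\one_b$ with $M_a=M_b$. So it is nonzero at no more than eight points, and it sums to zero over the level set of $M$ containing $u$. Therefore
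\[
L(u)=\{v \neq u : z^u(v) \neq 0\}
\]
has at most seven elements, and one of them has the label $M_u$.
\end{proof}

We now combine the two rounds. Let $K=84^2$ and suppose that $k \geq 2^{20}$. Divide each of the distinct sets $\Omega_u$ into parts with between $K$ and $2K$ elements, and let $\ell_u$ be the part containing $M_u$. By Definition \ref{d:labels}(1), $M$ refines $\ell$. The labels $\ell_u$ are independent, and each takes any given value with probability at most
\begin{equation}\label{e:p}
p=\frac{2K}{k}, \qquad\text{where}\qquad 4\sqrt p \leq \frac12.
\end{equation}

\begin{lem}\label{l:second}
For each tame value of $\ell$, the conditional probability that the coloring is not synchronizing is at most $2^{-|N(\ell)|}$.
\end{lem}

\begin{proof}
Given $\ell$, the labels $M_u$ are independent, and each takes any given value with probability at most $1/K$. Put $r=|N(\ell)|$. By Proposition \ref{p:lists}\textbf{A} and Lemma \ref{l:prob}, the probability is at most $6^r7^rK^{-r/2}=2^{-r}$.
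\end{proof}

\begin{thm}\label{t:decay}
Let $G$ be a primitive two-pronged digraph with at least two vertices and out-degree $k \geq 2^{20}$, and let $s=s(G)$. Then $\nu(G) \leq (2s^2+4s+7)\,2^{-s}$.
\end{thm}

\begin{proof}
Fix an orientation. Every obstruction has support of size at least $s$. By Lemma \ref{l:tame} and (\ref{e:p}), the probability that $\ell$ is not tame is at most
\[
\sum_{r \geq s} r^22^{-r}=(2s^2+4s+6)\,2^{-s}.
\]
If $\ell$ is tame and $|N(\ell)|<s$, then the coloring is synchronizing by Proposition \ref{p:lists}\textbf{B}. By Lemma \ref{l:second}, the remaining values of $\ell$ contribute at most $2^{-s}$. Now average over orientations.
\end{proof}

\begin{thm}\label{t:main}
Let $C=3\cdot 10^{12}$, and let $G$ be a primitive two-pronged digraph of out-degree $k$. Then
\[
\nu(G)=\frac1k \qquad\text{or}\qquad \nu(G)\leq \frac{C}{k^2}.
\]
In particular, Conjecture \ref{c:gs} holds for every two-pronged digraph of out-degree $k \geq C$.
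\end{thm}

\begin{proof}
If $k<2^{20}$, then $C/k^2>1$. So assume that $k \geq 2^{20}$. If, for some orientation, there is an obstruction with support $\{u,v\}$ and $m_u=m_v=1$, then $\nu(G)=1/k$ by Proposition \ref{p:two}. Assume that there is none, and fix an orientation. We show that $\Pr(\text{not synchronizing}) \leq C/k^2$.

Suppose that some obstruction has support $\{u,v\}$. Then $m_u$ or $m_v$ exceeds one. By Proposition \ref{p:two} and Definition \ref{d:labels}(2), the probability is at most $1/\binom{k-1}{2}$, which is small enough. So we may assume that all supports have at least three elements.

Put $R=2\log_2k$. By Proposition \ref{p:lists}\textbf{B}, a coloring that is not synchronizing belongs to one of the following events.
\begin{enumerate}
\item The labeling $\ell$ is not tame.
\item There is an obstruction $\theta$ with $|S(\theta)| \leq R$ such that no label $M_u$ occurs exactly once on $S(\theta)$.
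\item The labeling $\ell$ is tame, $|N(\ell)|>R$, and the coloring is not synchronizing.
\end{enumerate}

By Lemma \ref{l:tame} and (\ref{e:p}), event (1) has probability at most
\[
(4\sqrt p\,)^4\sum_{j \geq 0}(j+4)^22^{-j}=54\cdot 256\,p^2<\frac{2.8\cdot 10^{12}}{k^2}.
\]

For (2), apply Proposition \ref{p:count}, and Lemma \ref{l:prob} with the lists $L(u)=S(\theta) \setminus \{u\}$. Each $M_u$ takes any given value with probability at most $1/k$. Since $4R \leq \sqrt k/4$ for $k \geq 2^{20}$, the probability of (2) is at most
\[
\sum_{3 \leq r \leq R}(4r)^rk^{-\lceil r/2 \rceil}
\leq \frac{1}{k^2}\Bigl(12^3+\sum_{r \geq 4}(4r)^4\,4^{4-r}\Bigr)<\frac{2\cdot 10^5}{k^2}.
\]

By Lemma \ref{l:second}, event (3) has probability at most $2^{-R}=1/k^2$. The three bounds add up to less than $C/k^2$.
\end{proof}

\section{Final Remarks}\label{S:Final}

We close with examples and two consequences of the proof.

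\vskip10pt
\noindent\textbf{Sharpness}
\vskip1pt

Let $k \geq 6$ and $n \geq 2$. Let $G_n$ have vertex set $\ZZ/n$, with $k-1$ loops at each vertex $x$ and one edge from $x$ to $x+1$. Then $\alpha$ is the identity and $\beta$ is the rotation. If all labels agree, then every color is a permutation, and the coloring is not synchronizing.

If $n$ is $2$ or $3$ and the labels do not all agree, then the label of some fork $u$ occurs only once. The letters $\beta$ and $c_{\{u\}}$ of $\cA(M)$ can then merge any two vertices, so the coloring is synchronizing by Lemma \ref{l:saturation}. Hence $\nu(G_2)=1/k$ and $\nu(G_3)=1/k^2$. In particular, the exponent in Theorem \ref{t:main} cannot be improved.

\vskip10pt
\noindent\textbf{The extremal digraphs}
\vskip1pt

For $k>C$, the proof of Theorem \ref{t:main} shows that a primitive two-pronged digraph has $\nu(G)=1/k$ if and only if it has an obstruction supported on two forks $u,v$ with $m_u=m_v=1$. By Proposition \ref{p:two}, such a digraph has two distinguished edges, namely those from $u$ to $u\beta$ and from $v$ to $v\beta$. A coloring is synchronizing exactly when these two edges receive different colors, however large the rest of the digraph may be.

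\vskip10pt
\noindent\textbf{Finding a synchronizing coloring by sampling}
\vskip1pt

Gusev and Szyku\l a point out in \cite{gs15} that their conjecture would justify searching for a synchronizing coloring at random. Whether a given coloring is synchronizing can be tested in polynomial time, by checking that every pair of vertices can be merged. For a primitive two-pronged digraph of out-degree $k \geq C$, Theorem \ref{t:main} shows that the expected number of trials is at most $k/(k-1)$.

\end{document}
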